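\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\pp}{\mathsf p}
\newcommand{\good}{\mathrm{Good}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title[Localization among power-law renewal obstacles]{A short spectral proof of
localization for a random walk among power-law renewal obstacles}
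\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisat and Simenhaus proved that a one-dimensional simple random walk, conditioned
to survive among soft obstacles with heavy-tailed spacings, settles in a single gap.
The time it then spends outside that gap is bounded if the tail exponent is smaller
than one, and grows at an explicit polynomial rate if the exponent is larger than
one. We give a short and self-contained proof of both theorems. The journey to the
gap is controlled by a ratio of two determinants. The rest of the path is compared
with the ground state transform of the killed walk, and one bound on the transition
probabilities of this chain serves in both regimes.
\end{abstract}
\maketitle

\section*{Introduction}

A random walk that has to stay alive in a hostile medium tends to travel to a safe
place and wait there. This picture has been made rigorous for Brownian motion among
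Poissonian obstacles~\cite{Sz98}, for the parabolic Anderson
model~\cite{BKdS18,Ko16} and for random walks among Bernoulli
obstacles~\cite{DFSX21,DX20}.

We are concerned with the model of Poisat and Simenhaus, in which soft obstacles are
placed on the half-line with independent spacings of tail exponent $\gamma>0$. These
authors found the limit law of the rescaled logarithm of the survival probability
in~\cite{PS20}, and described the surviving path in~\cite{PS24}. Given a time
horizon $n$, there is an optimal gap, whose length $T$ is of order
$n^{1/(\gamma+2)}$, and the walk reaches it in time $o(n)$. The sequel depends on
$\gamma$.
\begin{itemize}
\item If $\gamma>1$, the walk makes about $n/T^3$ excursions of every possible kind
from the endpoints of the gap, and spends about $n/T^3$ steps outside
(Theorem~\ref{thm:sup}).
\item If $\gamma<1$, the walk enters the gap for good after a bounded delay
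(Theorem~\ref{thm:inf}).
\end{itemize}

The proof in~\cite{PS24} is, to our knowledge, the only one available. It extends the
renewal analysis that Caravenna and P\'etr\'elis~\cite{CP09} developed for equally
spaced obstacles. It needs sharp estimates on ruin probabilities, on a free energy
and on the mass function of a Markov renewal process, together with much
of~\cite{PS20}. We prove the same two theorems without using any result from these
papers. Three observations make this possible.

First, the length of a gap is independent of the cost of reaching it. A union bound
then separates the optimal gap from its competitors, and neither a Lyapunov exponent
nor a Poisson limit is needed. Second, the Laplace transform of the time taken to
reach a gap is a ratio of two determinants, which is controlled by the trace of a
Green function. Third, once the walk has arrived, it can be compared with a
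reversible Markov chain, whose spectral gap is obtained by adding one obstacle in the
middle of the optimal gap. The dichotomy then comes from a first moment bound for
this chain. The origin of the tools is discussed in Section~\ref{sec:comments}.

\section{Model and results}

\subsection{Definition of the model}
\emph{Obstacles.} Under $\bbP$, let $T_1,T_2,\dots$ be i.i.d.\ positive integers with
\begin{equation}\label{eq:tail}
\bbP(T_1=t)\sim c_\tau t^{-1-\gamma}\qquad(t\to\infty),
\end{equation}
where $\gamma,c_\tau>0$. The obstacles are the points $\tau_0=0$ and
$\tau_i=T_1+\dots+T_i$, and gap number $i$ is $(\tau_{i-1},\tau_i)$. All intervals of
sites or times are intervals of integers.

\smallskip\noindent
\emph{Killed walk.} Let $S$ be a simple random walk, with law $\bP_x$ when it starts
at $x$. Write $\bP=\bP_0$ and $H_y=\inf\{k\ge1:S_k=y\}$. Fix $\beta>0$, and set
$w(y)=0$ for $y\le0$, $w(\tau_i)=e^{-\beta}$ for $i\ge1$, and $w(y)=1$ elsewhere. At
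each time $k\ge1$ the walk survives with probability $w(S_k)$. Its time of death
$\sigma$ thus satisfies, for any event $A$ concerning the path,
\[
\bP_x(A,\ \sigma>m)=\bE_x\Big[\prod_{k=1}^m w(S_k);A\Big].
\]
We abbreviate $Z_n(A)=\bP(A,\ \sigma>n)$ and $Z_n=\bP(\sigma>n)$.

\subsection{Results}
\emph{The optimal gap.} Put $g(t)=-\log\cos(\pi/t)$ for real $t>2$, and
$g(1)=g(2)=\infty$. This function decreases, and for $t>2$,
\begin{equation}\label{eq:g}
g(t)\ge\frac{\pi^2}{2t^2},\qquad |g'(t)|\ge\frac{\pi^2}{t^3},\qquad
g(t)\sim\frac{\pi^2}{2t^2}\quad(t\to\infty).
\end{equation}
The cost of reaching gap $\ell$ is
$\Lambda_\ell=-\log\bP(H_{\tau_{\ell-1}}<\sigma)$, with $\Lambda_1=0$. It is
non-decreasing in $\ell$ and depends only on $T_1,\dots,T_{\ell-1}$. Each obstacle on
the way has to be survived, and gap $i$ is crossed at the first attempt with
probability $1/(2T_i)$. Hence
\begin{equation}\label{eq:Lambda}
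\beta(\ell-1)\le\Lambda_\ell\le\sum_{i<\ell}\big(\beta+\log(2T_i)\big).
\end{equation}
Let $\ell_0=\ell_0(n)$ be the smallest minimizer of
\[
F(\ell)=\Lambda_\ell+n\,g(T_\ell),\qquad\ell\ge1.
\]
The \emph{optimal gap} is $I=(x_0,x_1)$, where $x_0=\tau_{\ell_0-1}$ and
$x_1=\tau_{\ell_0}$. Its length is $T=T_{\ell_0}$.

\smallskip\noindent
\emph{Excursions.} An excursion is the piece of path between two consecutive visits
to $\{x_0,x_1\}$. There are six kinds: inside $I$ from $x_a$ to $x_b$, and outside
$I$ from $x_a$ to itself, where $a,b\in\{0,1\}$. Let $\cN^{a,b}_\ins(n)$ and
$\cN^a_\out(n)$ count the excursions of these kinds that start no later than time
$n$, and let
\[
\cT_\out(n)=\#\{k\in[H_{x_0},n]:S_k\notin I\}.
\]
The following are the two main theorems of~\cite{PS24}.

\begin{theorem}[Case $\gamma>1$]\label{thm:sup}
Let $\kappa,\pp\in(0,1)$. There is $C>0$ such that, for all large $n$, the following
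holds with $\bbP$-probability larger than $1-\pp$: for all $a,b\in\{0,1\}$,
\[
\bP\Big(H_{x_0}\le\kappa n,\ \ \frac{n}{CT^3}\le
\cN^{a,b}_\ins(n),\,\cN^a_\out(n),\,\cT_\out(n)\le\frac{Cn}{T^3}
\ \Big|\ \sigma>n\Big)\ge1-\pp.
\]
\end{theorem}

\begin{theorem}[Case $\gamma<1$]\label{thm:inf}
Let $\kappa,\pp\in(0,1)$. There is $C>0$ such that, for all large $n$, the following
holds with $\bbP$-probability larger than $1-\pp$:
\[
\bP\big(H_{x_0}\le\kappa n,\ \ S_k\in I\text{ for all }k\in[H_{x_0}+C,n]
\ \big|\ \sigma>n\big)\ge1-\pp.
\]
\end{theorem}

\subsection{Comments}\label{sec:comments}
\begin{enumerate}
\item \textbf{(Relation to the original proof)} Our $F$ is $n^{\gamma/(\gamma+2)}$
times the function $G_n^\beta$ of~\cite{PS24}, so the optimal gap is the same. We owe
to~\cite{PS20,PS24} the scales, the bounds~\eqref{eq:Lambda} and the general plan:
isolate good environments, sort paths by the largest gap reached, and restart the walk
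at $x_0$. Lemmas~\ref{lem:conf} and~\ref{lem:cross} replace the confinement and
Laplace transform estimates of~\cite[Section~3]{PS20}. The Markov renewal process
of~\cite{PS24} is essentially the chain of Section~\ref{sec:chain} observed on
$\{x_0,x_1\}$. Keeping the whole chain is what gives access to its spectrum.

\item \textbf{(Spectral tools)} The ground state, or Doob, transform is a standard way
to study absorbed chains, see~\cite{DHS19,DM15}. Eigenfunction expansions are used to
prove localization in~\cite{BKdS18,DFSX21}, and bounding a principal eigenvalue by
means of a positive supersolution is classical. The product
formula~\eqref{eq:product} is a version of the theorem of Karlin and
McGregor~\cite{KM59} and Keilson~\cite{Ke71} on passage times of birth-and-death
chains, see Fill~\cite{Fi09} for discrete time. We include its derivation.

\item \textbf{(The dichotomy)} The ground state is of order $1$ in the bulk of $I$ and
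of order $1/T$ at its endpoints. The invariant law of the chain is essentially the
normalized square of the ground state, so the endpoints have mass of order $T^{-3}$.
This accounts for the time scale $T^3$ discovered in~\cite{CP09}. The quantity $n/T^3$
diverges if $\gamma>1$ and vanishes if $\gamma<1$.

\item \textbf{(Hitting time)} It is suggested in~\cite[Section~1.3]{PS24} that the
bound $\kappa n$ is far from optimal. Remark~\ref{rem:hit}, which is not needed for
the theorems, gives upper bounds of the orders suggested there.
\end{enumerate}

\subsection{Organisation of the paper}
Section~\ref{sec:good} defines good environments. In such an environment,
Section~\ref{sec:hit} deals with the path before it hits $x_0$, and
Sections~\ref{sec:chain} and~\ref{sec:loc} deal with the path afterwards. The theorems
are deduced in Section~\ref{sec:proof}. The two lemmas below are proved in
Appendix~\ref{app:killed}, and the probability of good environments is estimated in
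Appendix~\ref{app:good}.

\subsection{Confinement and crossing estimates}\label{sec:tools}
Here the obstacles are arbitrary, and constants depend only on $\beta$. For $j\ge1$,
let $D_j=(0,\tau_j)$ and consider the matrix
\[
Q(x,y)=\tfrac12w(x)\mathbf 1_{\{|x-y|=1\}},\qquad x,y\in D_j.
\]
The walk started at $y_0$ follows a given path $y_0,\dots,y_m$ in $D_j$ and survives
with probability
\begin{equation}\label{eq:path}
\frac{w(y_m)}{w(y_0)}\prod_{k=1}^mQ(y_{k-1},y_k).
\end{equation}
The matrix $Q$ is self-adjoint for $\langle u,v\rangle=\sum_yu(y)v(y)/w(y)$. If
$\mu_1\ge\mu_2\ge\cdots$ are its eigenvalues and $(\varphi_r)$ are orthonormal
eigenfunctions, then
\begin{equation}\label{eq:spec}
w(y)Q^k(x,y)=\sum_r\mu_r^k\varphi_r(x)\varphi_r(y),\qquad
\sum_r\varphi_r(y)^2=w(y)\le1.
\end{equation}
By the Perron--Frobenius theorem, $\mu_1$ is simple and we may take $\varphi_1>0$.
Multiplying an eigenfunction by $(-1)^y$ changes the sign of its eigenvalue, so the
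spectrum is symmetric. From \eqref{eq:path}, \eqref{eq:spec} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:surv}
\bP_x(\sigma\wedge H_{\tau_j}>m)\le e^\beta\tau_j\,\mu_1^m,\qquad x\in D_j.
\end{equation}
Finally, let $G(y)=\sum_{k\ge0}Q^k(y,y)\ge1$.

\begin{lemma}\label{lem:conf}
There are constants $K>2$ and $C$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\theta>0$ satisfy $\theta(T_i+K)\le\pi$ for $j_1<i\le j_2$. For these
$i$, put
\[
u(y)=\frac{\cos\big(\theta(y-\frac12(\tau_{i-1}+\tau_i))\big)}{\cos(\theta T_i/2)},
\qquad y\in[\tau_{i-1},\tau_i],
\]
so that $u\ge1$, with equality at the obstacles. Then, for $\tau_{j_1}<y<\tau_{j_2}$,
\[
\tfrac12w(y)\big(u(y-1)+u(y+1)\big)\le\sqrt{w(y)}\,u(y)\cos\theta.
\]
\item[(ii)] If $T_1,\dots,T_j\le t$, then $\mu_1\le e^{-g(t+K)}$.
\item[(iii)] If $y\in D_j\cap[\tau_{i-1},\tau_i]$, then $G(y)\le CT_i$.
\end{enumerate}
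\end{lemma}

\begin{lemma}\label{lem:cross}
If $T_1,\dots,T_j\le t$, $\delta\in(0,1)$ and $0\le f\le(1-\delta)g(t+K)$, then
\[
\bE\big[e^{fH_{\tau_j}}\,\big|\,H_{\tau_j}<\sigma\big]
\le\exp\Big(\frac{Cf}{\delta}\sum_{i\le j}T_i^2\Big).
\]
\end{lemma}

\section{Good environments}\label{sec:good}

The relevant scales are $R=n^{1/(\gamma+2)}$ for the length of a gap and $N=R^\gamma$
for its index. Note that $n=NR^2$. Given $M,B\ge1$ and $\eta\in(0,1)$, put
\[
L=\lceil2MN/\beta\rceil,\qquad\Sigma=\sum_{i\le L}T_i^2,
\]
and call an index $\ell$ \emph{big} if $\ell\le L$ and $T_\ell\ge R/M$. Let $\good_n$
be the event that the following four conditions hold.
\begin{enumerate}
\item[(G1)] $F(\ell_0)\le MN$, and the indices $1$ and $2$ are not big.
\item[(G2)] $\max_{i\le L}T_i\le BR$ and $\Sigma\le n/\log n$.
\item[(G3)] $\sum_{i\ne\ell}e^{-\beta|i-\ell|/2}\,T_i^2\le B$ for every big $\ell$.
\item[(G4)] $|F(k)-F(\ell)|\ge\eta N$ and $|T_k-T_\ell|\ge\eta R$ for all distinct big
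$k,\ell$.
\end{enumerate}

\begin{proposition}\label{pr:good}
For every $\pp\in(0,1)$, one can choose $M,B,\eta$ so that
$\liminf_n\bbP(\good_n)>1-\pp$.
\end{proposition}

Until the end of Section~\ref{sec:proof}, the environment is in $\good_n$ and $n$ is
large. The constants $c,C>0$ may change from line to line and depend only on
$\beta,\gamma,M,B,\eta$. We write $a\asymp b$ for $cb\le a\le Cb$. All error terms are
uniform over $\good_n$.

By (G1), \eqref{eq:g} and \eqref{eq:Lambda}, we have $\ell_0\le L-2$ and
$T\ge\pi R/\sqrt{2M}\ge2R/M$. Thus $\ell_0$ is big, $\ell_0\ge3$ and $T\asymp R$.
Define
\[
j_0=\max\{j\le L:T_1,\dots,T_j\le T\},\qquad d=\tau_{j_0},\qquad D=D_{j_0}.
\]
The definition of $\ell_0$ forces $T_i<T$ for $i<\ell_0$, and (G3) bounds
$T_{\ell_0+1}$ and $T_{\ell_0+2}$ by a constant. So $j_0\ge\ell_0+2$, and $D$ contains
$[x_0-1,x_1+1]$. Also $d\le\tau_L\le\Sigma\le n$. Put $\rho=\min(1/3,\eta/B)$. Then
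\begin{equation}\label{eq:second}
T_i\le(1-\rho)T\qquad\text{for all }i\le j_0,\ i\ne\ell_0.
\end{equation}
Indeed, this follows from (G2) and (G4) if $i$ is big, and otherwise $T_i\le T/2$.
Lastly, since $1+\rho<(1-\rho)^{-1}$, we get from \eqref{eq:g} that
\begin{equation}\label{eq:rho}
(1+\rho)\,g(T)\le(1-\rho)\,g\big((1-\rho)T+K\big).
\end{equation}

\section{Hitting time of the optimal gap}\label{sec:hit}

\begin{proposition}\label{pr:hit}
For every $\kappa\in(0,1)$, we have
$\bP(H_{x_0}\le\kappa n,\ H_d>n\mid\sigma>n)=1-o(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: lower bound on $Z_n$.} The function $\sin(\pi(y-x_0)/T)$ is at most $1$.
It is an eigenfunction, with eigenvalue $e^{-g(T)}$, of the walk killed on leaving
$I$. Hence $\bP_{x_0}(\sigma>n)\ge\frac12\sin(\pi/T)e^{-ng(T)}$, and
\begin{equation}\label{eq:lower}
Z_n\ge\bP(\sigma>H_{x_0}+n)=e^{-\Lambda_{\ell_0}}\bP_{x_0}(\sigma>n)
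\ge T^{-1}e^{-F(\ell_0)}.
\end{equation}
As $\log n=o(N)$, it is enough to cover the unwanted paths by $O(N)$ events, each of
$Z_n$-weight at most $e^{-F(\ell_0)-c_\kappa N}$ for some $c_\kappa>0$. By (G1), a
weight $e^{-2MN}$ is small enough.

\emph{Step 2: decomposition.} We have $Z_n(H_{\tau_L}\le n)\le e^{-\beta L}\le
e^{-2MN}$. On $\{H_{\tau_L}>n\}$, look at the gaps whose left endpoint has been
visited by time $n$. For $\ell\le L$, let $E_\ell$ be the event that $H_{\tau_L}>n$
and that the first of the longest such gaps has index $\ell$. We may assume
$T_1,\dots,T_{\ell-1}<T_\ell$, since $E_\ell$ is otherwise empty. A surviving path in
$E_\ell$ stays in $D_j$ during $[1,n]$, where
$j=\max\{i\le L:T_1,\dots,T_i\le T_\ell\}$. In particular, $H_d>n$ on $E_{\ell_0}$.

If $\ell$ is not big, then \eqref{eq:surv} and Lemma~\ref{lem:conf}(ii) give
\[
Z_n(E_\ell)\le Cn\,e^{-(n-1)g(R/M+K)}\le e^{-2MN},
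\]
because $ng(R/M+K)\sim\pi^2M^2N/2$. If $\ell$ is big, write $H=H_{\tau_{\ell-1}}$. The
same bounds and the Markov property give, for $k\le n$,
\begin{equation}\label{eq:split}
Z_n(E_\ell,\ H=k)\le Cn\,e^{-\Lambda_\ell}\,\bP(H=k\mid H<\sigma)\,
e^{-(n-k)g(T_\ell+K)}.
\end{equation}
For such $\ell$ we have $T_\ell\asymp R$, so that, using (G2),
\begin{equation}\label{eq:errors}
ng(T_\ell)\asymp N,\qquad ng(T_\ell+K)=ng(T_\ell)+o(N),\qquad g(T_\ell)\Sigma=o(N).
\end{equation}

\emph{Step 3: big indices $\ell\ne\ell_0$.} Let $\delta\in(0,1)$ and
$f=(1-\delta)g(T_\ell+K)$. Bound the last factor of \eqref{eq:split} by $e^{-(n-k)f}$
and sum over $k$. Lemma~\ref{lem:cross} and \eqref{eq:errors} yield
\[
Z_n(E_\ell)\le Cn\exp\big(-\Lambda_\ell-nf+Cf\Sigma/\delta\big)
\le\exp\big(-F(\ell)+C\delta N+o(N)\big).
\]
By (G4), $F(\ell)\ge F(\ell_0)+\eta N$, so it suffices to fix $\delta$ with
$C\delta\le\eta/2$.

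\emph{Step 4: late arrival in the optimal gap.} Now $\ell=\ell_0$ and $H=H_{x_0}$. By
\eqref{eq:second} and \eqref{eq:rho}, Lemma~\ref{lem:cross} applies to the first
$\ell_0-1$ gaps with $t=(1-\rho)T$, $\delta=\rho$ and $f=(1+\rho)g(T)$. For every
$s\ge0$ we obtain
\begin{equation}\label{eq:late}
\bE\big[e^{g(T)H};H>s\,\big|\,H<\sigma\big]\le\exp\big(g(T)(C\Sigma-\rho s)\big).
\end{equation}
Sum \eqref{eq:split} over $k>\kappa n$ and use \eqref{eq:errors}. This gives
\[
Z_n(E_{\ell_0},\ H>\kappa n)\le\exp\big(-F(\ell_0)-c\kappa N+o(N)\big).
\]
The only paths left are those in $E_{\ell_0}\cap\{H_{x_0}\le\kappa n\}$.
\end{proof}

\section{A related Markov chain}\label{sec:chain}

In this section and the next, $Q$, $\mu_r$, $\varphi_r$ and $G$ refer to the domain
$D$, and $\mu=\mu_1$. Testing $Q$ on the sine function of Step~1 above, extended by
zero outside $I$, shows that $\mu\ge e^{-g(T)}$. Together with
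Lemma~\ref{lem:conf}(ii), this gives
\begin{equation}\label{eq:theta}
\mu=\cos\theta,\qquad\text{where}\quad\frac{\pi}{T+K}\le\theta\le\frac\pi T.
\end{equation}

\subsection{The ground state}
Let $\psi$ be a positive multiple of $\varphi_1$, and set $\psi(0)=\psi(d)=0$. Then
\begin{equation}\label{eq:eigen}
\tfrac12w(y)\big(\psi(y-1)+\psi(y+1)\big)=\psi(y)\cos\theta,\qquad y\in D.
\end{equation}

\begin{lemma}\label{lem:psi}
The multiple can be chosen so that:
\begin{enumerate}
\item[(i)] $\psi(y)\asymp\psi(z)$ whenever $y,z\in D$ are neighbours;
\item[(ii)] $\psi(x_0)\asymp\psi(x_1)\asymp1/T$, and $\psi\ge c/T$ on $I$;
\item[(iii)] $\sum_{y\in D\setminus I}\psi(y)\le
\sum_{y\in D\setminus I}\psi(y)\sqrt{G(y)}\le C/T$;
\item[(iv)] $\psi\le1$ on $D$, and $\langle\psi,\psi\rangle\asymp T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:eigen}, $\psi(y)\ge\frac12e^{-\beta}\psi(z)$.

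(ii) Since $w=1$ on $I$, the solution of \eqref{eq:eigen} on $[x_0,x_1]$ is a sinusoid.
We normalize it so that
\[
\psi(x_0+k)=\sin(\alpha+k\theta),\qquad0\le k\le T,
\]
with $\alpha\in(0,\pi)$. These values are positive and $\theta<\pi$, so all the phases
lie in $(0,\pi)$. Thus $\alpha'=\pi-\alpha-T\theta$ is positive, and by
\eqref{eq:theta},
\begin{equation}\label{eq:phase}
0<\alpha+\alpha'=\pi-T\theta\le K\theta.
\end{equation}
It follows that $\psi(x_0+1)=\sin(\alpha+\theta)$ and
$\psi(x_1-1)=\sin(\alpha'+\theta)$ are both of order $1/T$. Now use (i), and the
concavity of the sine on $[0,\pi]$.

(iii) By \eqref{eq:second} and \eqref{eq:theta}, Lemma~\ref{lem:conf}(i) applies with
our $\theta$ on $[0,x_0]$, and there $1\le u\le1/\cos(\pi(1-\rho)/2)$. For $0<y<x_0$,
the ratio $h=\psi/u$ satisfies
\[
h(y)=p_-h(y-1)+p_+h(y+1),\qquad p_\pm=\frac{w(y)u(y\pm1)}{2u(y)\cos\theta}>0,\qquad
p_-+p_+\le\sqrt{w(y)}.
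\]
If $h(y-1)\le h(y)$, this identity rules out $h(y+1)<h(y)$. Since $h(0)=0$, the
function $h$ is non-decreasing on $[0,x_0]$, and the identity then gives
$h(y)\le\sqrt{w(y)}\,h(y+1)$. So, going left from $h(x_0)=\psi(x_0)$, the function $h$
loses a factor $e^{-\beta/2}$ at each obstacle. The same argument works on $[x_1,d]$,
starting from $\psi(d)=0$. Therefore
\[
\psi(y)\le CT^{-1}e^{-\beta|i-\ell_0|/2},\qquad
y\in[\tau_{i-1},\tau_i],\quad i\le j_0,\quad i\ne\ell_0.
\]
These intervals cover $D\setminus I$. The $i$-th one has at most $2T_i$ points, and
$G\le CT_i$ on it by Lemma~\ref{lem:conf}(iii). Summing with (G3) proves (iii).

(iv) On $I$ we have $\psi\le1$, and $\psi\ge c$ on the middle third by
\eqref{eq:phase}. The sites outside $I$ are controlled by (iii).
\end{proof}

\subsection{Transition probabilities}
Let $\cP$ (with expectation $\cE$) be the law under which $S$ is the Markov chain on
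$D$ started at $x_0$, with transition matrix $p$ and reversible law $\nu$ given by
\[
p(y,z)=\frac{Q(y,z)\psi(z)}{\mu\,\psi(y)},\qquad
\nu(y)=\frac{\varphi_1(y)^2}{w(y)}.
\]
By Lemma~\ref{lem:psi}, we have $p(y,z)\ge c$ for neighbours $y,z\in D$, and
\begin{equation}\label{eq:nu}
\nu(y)\asymp\psi(y)^2/T,\qquad\nu(x_0)\asymp\nu(D\setminus I)\asymp T^{-3}.
\end{equation}
The next bound is the main estimate on this chain.

\begin{lemma}\label{lem:heat}
For $k\ge0$ put $k'=2\lfloor\rho k/4\rfloor$. Then, for all $y\in D$,
\[
\cP(S_k=y)\le2\nu(y)+CT\psi(y)\sqrt{Q^{k'}(x_0,x_0)\,Q^{k'}(y,y)}.
\]
\end{lemma}

\begin{proof}
We first bound $\mu_2$. Add an obstacle at $y_*=x_0+\lfloor T/2\rfloor$, and let
$\tilde Q$ be the resulting matrix on $D$. By \eqref{eq:second}, all gaps now have
length at most $(1-\rho)T$. Deleting the row and the column of $y_*$ from $Q$ and from
$\tilde Q$ produces the same matrix. By Cauchy's interlacing theorem, the top
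eigenvalue of such a submatrix lies between the two largest eigenvalues of the full
matrix. The theorem applies because a diagonal conjugation makes $Q$, or $\tilde Q$,
symmetric. Using Lemma~\ref{lem:conf}(ii) and \eqref{eq:rho}, we get
\[
\mu_2\le\mu_1(\tilde Q)\le e^{-g((1-\rho)T+K)}\le e^{-(1+\rho)g(T)}\le\mu^{1+\rho}.
\]
The spectrum is symmetric, so every eigenvalue $\mu_r\ne\pm\mu$ satisfies
$|\mu_r|/\mu\le|\mu_r|^{\rho/2}$, and hence $|\mu_r/\mu|^k\le\mu_r^{k'}$. By
\eqref{eq:spec},
\[
\cP(S_k=y)=\frac{\psi(y)}{\psi(x_0)w(y)}
\sum_r\Big(\frac{\mu_r}{\mu}\Big)^k\varphi_r(x_0)\varphi_r(y).
\]
The eigenvalues $\mu$ and $-\mu$ contribute at most $\nu(y)$ each. The others
contribute at most $CT\psi(y)\sum_r\mu_r^{k'}|\varphi_r(x_0)\varphi_r(y)|$. Since $k'$
is even, the Cauchy--Schwarz inequality and \eqref{eq:spec} finish the proof.
\end{proof}

\subsection{Two consequences}
The first one bounds the time that the chain spends outside the optimal gap.

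\begin{proposition}\label{pr:occ}
There is a bounded function $\varepsilon$, independent of $n$ and of the environment,
such that $\varepsilon(s)\to0$ as $s\to\infty$ and, for all integers $s\ge0$,
\[
\cE\big[\#\{k\in[s,n]:S_k\notin I\}\big]\le Cn/T^3+\varepsilon(s).
\]
\end{proposition}

\begin{proof}
Let $0=\zeta_0<\zeta_1<\cdots$ be the times at which a simple random walk is at its
starting point. As $x_0$ is an obstacle,
\[
\sum_{k\ge s}Q^k(x_0,x_0)\le b(s):=\sum_{i\ge0}e^{-\beta i}\,\bP(\zeta_i\ge s).
\]
The function $b$ is bounded, and it tends to $0$ by recurrence and dominated
convergence. Sum the bound of Lemma~\ref{lem:heat} over $k\in[s,n]$ and
$y\in D\setminus I$, and apply the Cauchy--Schwarz inequality in $k$. The map
$k\mapsto k'$ takes each value at most $C$ times, so the expectation is at most
\[
2(n+1)\,\nu(D\setminus I)+CT\sqrt{b(s')}\sum_{y\in D\setminus I}\psi(y)\sqrt{G(y)},
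\]
where $s'=2\lfloor\rho s/4\rfloor$. By \eqref{eq:nu} and Lemma~\ref{lem:psi}(iii), we
can take $\varepsilon(s)=C\sqrt{b(s')}$.
\end{proof}

The second one says that events which are rare for the chain are rare for the
conditioned walk. Write $\bP^D_m=\bP_{x_0}(\,\cdot\mid\sigma\wedge H_d>m)$.

\begin{proposition}\label{pr:comp}
Uniformly over $m\in[n/2,n]$ and over events $A$ determined by $S_0,\dots,S_m$,
\[
\bP^D_m(A)\le C\sqrt{\cP(A)}+o(1).
\]
\end{proposition}

\begin{proof}
Let $Y=w(S_m)/\psi(S_m)$. By \eqref{eq:path} and the definition of $p$,
\begin{equation}\label{eq:density}
\bP_{x_0}(A,\ \sigma\wedge H_d>m)=\mu^m\,\frac{\psi(x_0)}{w(x_0)}\,\cE[Y;A].
\end{equation}
Thus $\bP^D_m(A)=\cE[Y;A]/\cE[Y]$, and $Y\ge e^{-\beta}$ because $\psi\le1$. By
\eqref{eq:spec} and \eqref{eq:theta}, we have $Q^{m'}(y,y)\le\mu^{m'}\le e^{-cN}$. So
Lemma~\ref{lem:heat} and \eqref{eq:nu} give
\[
\cP(S_m=y)\le C\psi(y)^2/T+CT\psi(y)e^{-cN}.
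\]
On $I$, where $\psi\ge c/T$, the first term dominates. Hence
$\cE[Y^2;S_m\in I]\le C$. Outside $I$, Lemma~\ref{lem:psi}(iii) and $d\le n$ give
\[
\cE[Y;S_m\notin I]\le CT^{-2}+CnTe^{-cN}=o(1).
\]
By the Cauchy--Schwarz inequality, $\cE[Y;A]\le C\sqrt{\cP(A)}+o(1)$.
\end{proof}

\section{Localization starting from the optimal gap}\label{sec:loc}

The value of $\gamma$ now matters, through the relation $n/T^3\asymp R^{\gamma-1}$.

\subsection{Case \texorpdfstring{$\gamma<1$}{gamma<1}}

\begin{proposition}\label{pr:inf}
Let $\gamma<1$ and $\pp\in(0,1)$. There is $s$ such that, for $n$ large and all
$m\in[n/2,n]$,
\[
\bP^D_m\big(S_k\in I\text{ for all }k\in[s,m]\big)\ge1-\pp.
\]
\end{proposition}

\begin{proof}
Here $n/T^3\to0$. By Propositions~\ref{pr:occ} and~\ref{pr:comp}, the complementary
event has probability at most $C\sqrt{\varepsilon(s)}+o(1)$.
\end{proof}

\subsection{Case \texorpdfstring{$\gamma>1$}{gamma>1}}

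\begin{proposition}\label{pr:sup}
Let $\gamma>1$ and $\pp\in(0,1)$. There is $C_0$ such that, for $n$ large and all
$m\in[n/2,n]$, the following hold with $\bP^D_m$-probability at least $1-\pp$:
\begin{enumerate}
\item[(a)] $\#\{k\in[0,m]:S_k\notin I\}\le C_0n/T^3$;
\item[(b)] at least $n/(C_0T^3)$ excursions of each of the six kinds are completed by
time $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$. By Proposition~\ref{pr:comp}, it is enough to find $C_0$ such
that (a) or (b) fails with $\cP$-probability at most $3\delta+o(1)$. Since
$n/T^3\to\infty$, Proposition~\ref{pr:occ} with $s=0$ and Markov's inequality show that
(a) fails with probability at most $\delta$ if $C_0$ is large.

For (b), cut the chain at its returns to $x_0$. This produces i.i.d.\ cycles. We claim
that, for each of the six kinds, a cycle contains an excursion of that kind with
probability at least $c$. The function $v(y)=\sin(\theta(y-x_0))/\psi(y)$ vanishes at
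$x_0$ and is $p$-harmonic on $I$. So the chain started at $x_0+1$ reaches $x_1$ before
$x_0$ with probability
\[
\frac{v(x_0+1)}{v(x_1)}=\frac{\sin\theta}{\sin(T\theta)}\cdot
\frac{\psi(x_1)}{\psi(x_0+1)}\ge c,
\]
by \eqref{eq:phase} and Lemma~\ref{lem:psi}. A cycle therefore visits $x_1$ with
probability at least $c$, and then it crosses $I$ in both directions. The other four
kinds are obtained by prescribing one step outwards, or one step inwards and one step
back, from $x_0$ or from the first visit to $x_1$. Each such step has probability at
least $c$, which proves the claim.

By Kac's formula, the mean length of a cycle is $1/\nu(x_0)$. Let
$J=\lfloor\delta n\,\nu(x_0)\rfloor$. By Markov's inequality, the first $J$ cycles are
over by time $n/2$ with probability at least $1-2\delta$. By \eqref{eq:nu},
$J\ge c\delta n/T^3\to\infty$. By the claim and Chebyshev's inequality, with
probability $1-o(1)$ each kind occurs in at least $cJ/2$ of these cycles. This gives
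(b) for $C_0$ large.
\end{proof}

\section{Proof of Theorems~\ref{thm:sup} and~\ref{thm:inf}}\label{sec:proof}

We may assume $\kappa\le1/2$. Choose $M,B,\eta$ as in Proposition~\ref{pr:good}, and
fix an environment in $\good_n$. By Proposition~\ref{pr:hit}, the disjoint events
\[
\{H_{x_0}=k,\ \sigma\wedge H_d>n\},\qquad k\le\kappa n,
\]
have total probability $1-o(1)$ under $\bP(\,\cdot\mid\sigma>n)$. Conditionally on any
one of them, the Markov property shows that $(S_{k+i})_{0\le i\le m}$ has law
$\bP^D_m$, where $m=n-k\in[n/2,n]$.

If $\gamma<1$, Proposition~\ref{pr:inf} with $\pp/2$ in place of $\pp$ gives
Theorem~\ref{thm:inf}.

If $\gamma>1$, apply Proposition~\ref{pr:sup} with $\pp/2$. Every excursion counted by
$\cN^{a,b}_\ins(n)$ or $\cN^a_\out(n)$ starts at a time counted by $\cT_\out(n)$.
Hence (a) and (b) imply, for all $a,b\in\{0,1\}$,
\[
\frac n{C_0T^3}\le\cN^{a,b}_\ins(n),\,\cN^a_\out(n)\le\cT_\out(n)\le\frac{C_0n}{T^3}.
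\]
This proves Theorem~\ref{thm:sup}.\qed

\begin{remark}\label{rem:hit}
For every $\gamma>0$, the bound $H_{x_0}\le\kappa n$ can be improved to
$H_{x_0}\le C_1\Sigma$, with $C_1$ depending on $\pp$. Write $H=H_{x_0}$. The proof of
Proposition~\ref{pr:comp} shows that $\cE[Y]\asymp1$. By \eqref{eq:density}, the law of
$H$ given $\{H\le n/2,\ \sigma\wedge H_d>n\}$ is therefore proportional, up to bounded
factors, to the weights
\[
\mu^{-k}\,\bP(H=k\mid H<\sigma),\qquad k\le n/2.
\]
Here $1\le\mu^{-k}\le e^{g(T)k}$. By \eqref{eq:late} with $s=n/2$, the total weight is
at least $1-o(1)$. By \eqref{eq:late} with $s=C_1\Sigma$, the weight beyond $C_1\Sigma$
is as small as we like for $C_1$ large, because $g(T)\Sigma\ge g(T)T^2\ge\pi^2/2$.
Proposition~\ref{pr:hit} completes the argument. Truncating the gaps at $BR$ and taking
expectations shows that, in $\bbP$-probability, $\Sigma$ is $O(R^2)$ if $\gamma<2$,
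$O(N\log N)$ if $\gamma=2$, and $O(N)$ if $\gamma>2$.
\end{remark}

\appendix

\section{Results about the killed walk}\label{app:killed}

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
Choose $K>2$ so large that $e^{-\beta/2}(1+2/K)\le\cos(\pi/K)$.

(i) Away from the obstacles the two sides are equal. At an obstacle $u=1$, and the
value of $u$ one step into an adjacent gap $i$ is
\[
\cos\theta+\sin\theta\,\tan(\theta T_i/2)\le1+\theta\cot(\theta K/2)\le1+2/K.
\]
The left-hand side is thus at most $e^{-\beta}(1+2/K)\le e^{-\beta/2}\cos\theta$.

(ii) Take $\theta=\pi/(t+K)$ in (i). Then $Qu\le u\cos\theta$ on $D_j$, so
$\mu_1\langle\varphi_1,u\rangle=\langle\varphi_1,Qu\rangle\le
\langle\varphi_1,u\rangle\cos\theta$.

(iii) By \eqref{eq:path}, $G(y)$ is the mean number of visits to $y$ before
$\sigma\wedge H_{\tau_j}$, starting from $y$. Hence $1/G(y)\ge\bP_y(\sigma\le H_y)$.
If $y$ is an obstacle, this probability is at least $1-e^{-\beta}$. Otherwise the walk
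reaches $\tau_{i-1}$ before returning to $y$ with probability at least $1/(2T_i)$, and
dies there with probability at least $1-e^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Write $e_j=\tau_j-1$ and $H=H_{\tau_j}$. If $e_j=0$ then $H=1$ on $\{H<\sigma\}$ and
the bound is clear, so assume $e_j\ge1$. A path with $H=k+2<\sigma$ steps to $1$, moves
to $e_j$ in $k$ steps within $D_j$, and steps to $\tau_j$. By \eqref{eq:path},
$\bP(H=k+2<\sigma)$ is proportional to $Q^k(1,e_j)$ as $k$ varies.

Let $z=e^{-f}$ and $z_0=e^{-g(t+K)}$. By Lemma~\ref{lem:conf}(ii),
$\mu_1\le z_0<z\le1$. Since $Q$ is tridiagonal, Cramer's rule gives
\[
\sum_{k\ge0}z^{-k-1}Q^k(1,e_j)=(z-Q)^{-1}(1,e_j)
=\frac{\prod_{y=1}^{e_j-1}Q(y,y+1)}{\det(z-Q)}.
\]
Dividing by the same identity at $z=1$, we find
\begin{equation}\label{eq:product}
\bE\big[e^{fH}\,\big|\,H<\sigma\big]=e^f\prod_r\frac{1-\mu_r}{z-\mu_r}
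\le\exp\Big(f+\sum_r\frac{f}{z-\mu_r}\Big).
\end{equation}
The assumption on $f$ implies $z-z_0\ge z_0(z_0^{-\delta}-1)\ge\delta z_0(1-z_0)$.
Hence
\[
\frac{z-\mu_r}{1-\mu_r}\ge\frac{z-z_0}{1-z_0}\ge\delta\cos(\pi/K).
\]
It remains to observe that, by Lemma~\ref{lem:conf}(iii),
\[
\sum_r\frac1{1-\mu_r}=\operatorname{tr}(1-Q)^{-1}=\sum_{y\in D_j}G(y)
\le C\sum_{i\le j}T_i^2.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{pr:good}}\label{app:good}

We choose $M$, then $B$, then $\eta$, so as to make the upper limit of each probability
of failure as small as we wish. By \eqref{eq:tail},
$\bbP(T_1\ge t)\sim(c_\tau/\gamma)t^{-\gamma}$, and in particular
$\bbE\log T_1<\infty$.

\smallskip\noindent
\emph{Condition (G1).} The probability that no $\ell\le N$ has $T_\ell\ge\delta R$
tends to $\exp(-c_\tau\delta^{-\gamma}/\gamma)$, which is small for small $\delta$. If
there is such an $\ell$, then \eqref{eq:Lambda} gives
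\[
F(\ell_0)\le\sum_{i\le N}\big(\beta+\log(2T_i)\big)+ng(\delta R).
\]
By the law of large numbers and \eqref{eq:g}, the right-hand side divided by $N$
converges to a finite constant. Fix $M\ge1$ larger than this constant. A given index
$\ell\le L$ is big with probability $q=\bbP(T_1\ge R/M)=O(1/N)$. This takes care of the
indices $1$ and $2$, and shows that $Lq$ stays bounded.

\smallskip\noindent
\emph{Condition (G2).} We have $\bbP(\max_{i\le L}T_i>BR)\le CB^{-\gamma}$, with $C$
independent of $B$. Let $a=\min(\gamma/2,1)$. Then
$\bbE[T_1^2;T_1\le BR]\le(BR)^{2-a}\,\bbE[T_1^a]$, so by Markov's inequality,
\[
\bbP\Big(\Sigma>\frac n{\log n},\ \max_{i\le L}T_i\le BR\Big)=O(R^{-a}\log n)=o(1).
\]

\smallskip\noindent
\emph{Condition (G3).} The sum attached to $\ell$ is independent of $T_\ell$. It is
stochastically dominated by $W=\sum_{i\in\mathbb Z}e^{-\beta|i|/2}\tilde T_i^2$, where
the $\tilde T_i$ are independent copies of $T_1$. Since $\bbE\log T_1<\infty$, the
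Borel--Cantelli lemma shows that $W$ is almost surely finite. So (G3) fails with
probability at most $Lq\,\bbP(W>B)$. Fix $B$ large enough for both (G2) and (G3).

\smallskip\noindent
\emph{Condition (G4).} From here on $C$ may depend on $M$ and $B$, but not on $\eta$.
Let $k<\ell\le L$, and condition on values of $T_1,\dots,T_{\ell-1}$ for which $k$ is
big. This fixes $T_k$, $F(k)$ and $\Lambda_\ell$, and leaves the law of $T_\ell$
unchanged. On $[R/M,BR]$ we have $n|g'|\ge\pi^2N/(B^3R)$ by \eqref{eq:g}. Hence the
values $t$ in this range such that
\[
|\Lambda_\ell+ng(t)-F(k)|<\eta N\qquad\text{or}\qquad|t-T_k|<\eta R
\]
lie in two intervals of length at most $C\eta R$. By \eqref{eq:tail}, each of these
values has probability at most $C/(RN)$. Summing over $k$ and $\ell$, the probability
that (G2) holds and (G4) fails is at most
\[
L^2q\cdot\frac{C(\eta R+1)}{RN}\le C\eta+o(1).
\]
Taking $\eta$ small completes the proof.\qed

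\end{document}
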